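\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\operatorname{M}}
\newcommand{\D}{\operatorname{D}}
\newcommand{\B}{\operatorname{B}}
\newcommand{\rL}{\operatorname{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Mr}{M_{\rm r}}
\newcommand{\actson}{\curvearrowright}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}

\begin{document}

\begin{center}
{\LARGE\bf Cartan decomposition of II$_1$ factors\vspace{0.5ex}\\
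and a ping-pong lemma}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We give a short proof of the theorem of Popa and Vaes that, for a family of
amalgamated free products $\Gamma=\Gamma_1*_\Sigma\Gamma_2$, the II$_1$ factors
$\rL^\infty(X)\rtimes\Gamma$ and their amplifications have only one group measure
space Cartan subalgebra up to unitary conjugacy. The proof is a ping-pong argument,
based on the Cotlar identity of Mei and Ricard. It uses no deformation, no property
(T) or spectral gap, and no approximation property. It applies to arbitrary Cartan
subalgebras and therefore also gives Ioana's stronger uniqueness theorem.
\end{abstract}

\section{Introduction}

A free ergodic probability measure preserving (p.m.p.) action
$\Gamma\actson(X,\mu)$ of a countable group gives rise to the II$_1$ factor
$\rL^\infty(X)\rtimes\Gamma$. In this factor, $\rL^\infty(X)$ is a {\it Cartan
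subalgebra}: it is maximal abelian and its normalizer generates the factor. The
inclusion remembers the orbits of the action. So the first step in recovering the
action from the factor alone is to show that the factor determines its Cartan
subalgebra.

Ozawa and Popa \cite{OP} did this for profinite actions of free groups. The first
theorem valid for all actions of a given group is due to Popa and Vaes \cite{PV09}.
Their family $\cG$ consists of the groups $\Gamma=\Gamma_1*_\Sigma\Gamma_2$ in which
$\Gamma_1$ has a non-amenable subgroup with the relative property (T) or two
commuting non-amenable subgroups, and in which $\Sigma$ is amenable, different from
$\Gamma_2$ and {\it weakly malnormal} in $\Gamma$. The last condition means that
$\bigcap_i g_i\Sigma g_i^{-1}$ is finite for some finite family of elements
$g_i\in\Gamma$. For $\Gamma\in\cG$, they proved uniqueness among the Cartan
subalgebras that come from a group measure space decomposition. Together with the
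superrigidity theorems of Kida \cite{Ki} and Popa \cite{P0,P-gap}, this produced
explicit {\it W$^*$-superrigid} actions, that is, actions determined up to conjugacy
by their II$_1$ factor.

Two kinds of proof have been given. The one in \cite{PV09} transfers rigidity from
$\Gamma$ to the unknown group, truncates Fourier series with Herz-Schur multipliers
and then applies the main technical theorem of Ioana, Peterson and Popa \cite{IPP}.
Chifan and Peterson \cite{CP} and Vaes \cite{V10} recast this strategy in terms of
$1$-cocycles, and \cite{V10} contains an essentially self-contained proof. The second
kind is due to Ioana \cite{Io}, who removed the rigidity and amenability assumptions
and treated all Cartan subalgebras. His proof was simplified by Vaes \cite{V13}. Both
versions rely on \cite{IPP} and on the dichotomy theorem of \cite{PV11} for crossed
products by free groups, which in turn uses weak amenability.

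In this paper we give a direct proof that needs none of these tools.

\subsection{Statements of main results}

We write $\D_n(\C)$ for the diagonal subalgebra of $\M_n(\C)$.

\begin{theorem}\label{thm.main}
Let $\Gamma=\Gamma_1*_\Sigma\Gamma_2$, where $[\Gamma_1:\Sigma]\geq3$,
$[\Gamma_2:\Sigma]\geq2$ and $\Sigma$ is weakly malnormal in $\Gamma$. Let
$\Gamma\actson(X,\mu)$ be a free ergodic p.m.p.\ action, let $n\geq1$ and put
$$M=\M_n(\C)\otimes(\rL^\infty(X)\rtimes\Gamma)\;,\qquad
D=\D_n(\C)\otimes\rL^\infty(X)\;.$$
For every non-zero projection $p\in M$ and every Cartan subalgebra $B_0\subset pMp$,
there is a partial isometry $u\in M$ with $u^*u=p$, $uu^*\in D$ and $B_0=u^*Du$.
\end{theorem}

If $\Gamma\in\cG$, then $\Gamma_1$ is non-amenable and $\Sigma$ is amenable, so that
$[\Gamma_1:\Sigma]=\infty$ and the theorem applies. Given a free ergodic p.m.p.\
action $\Lambda\actson Y$ and an isomorphism
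$\pi:\rL^\infty(Y)\rtimes\Lambda\to pMp$, take $B_0=\pi(\rL^\infty(Y))$. We obtain
the main theorem of Popa and Vaes in its most general form
\cite[Theorems 1.1 and 5.2]{PV09}.

The core of Theorem \ref{thm.main} is the following result. The symbol $\prec_M$ is
recalled in paragraph \ref{subsec.intertwining}.

\begin{theorem}\label{thm.embedding}
Let $\Gamma=\Gamma_1*_\Sigma\Gamma_2$, where $[\Gamma_1:\Sigma]\geq3$ and
$[\Gamma_2:\Sigma]\geq2$. Let $\Gamma\actson(A,\tau)$ be a trace preserving action on
a tracial von Neumann algebra and put $M=A\rtimes\Gamma$. If $B\subset M$ is an
abelian von Neumann subalgebra whose normalizer generates $M$, then
$B\prec_M A\rtimes\Sigma$.
\end{theorem}

Neither statement is new. Up to amplification, Theorem \ref{thm.main} is
\cite[Theorem 1.1]{Io}, and Theorem \ref{thm.embedding} follows from
\cite[Theorem A]{V13}. Our contribution is the proof of Theorem \ref{thm.embedding}.

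\subsection{Comments on the proofs}

If a reduced word $x$ begins and ends in $\Gamma_1$ and a reduced word $y$ begins and
ends in $\Gamma_2$, then $xy\neq yx$, because the two products begin differently. We
prove an operator version of this remark.

Let $Q$ be the projection of $\rL^2(M)$ onto the words that begin in $\Gamma_2$ and
let $\cA$ be the C$^*$-algebra generated by $Q$, $A$ and $\Gamma$. The rule for the
first letter of a product can be written as an identity with four terms, in which $Q$
occurs in two places. Each term is bilinear in these two occurrences and is controlled
by their operator norms on $\rL^2(M)$. The main observation is that, asymptotically,
the identity remains true when $Q$ is replaced by {\it arbitrary} elements of $\cA$
(Lemma \ref{lem.cotlar}). So we can play ping-pong with $T$ and $1-T$, for any
positive contraction $T\in\cA$. It follows that two commuting sequences of unitaries,
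both tending to infinity relative to $\Sigma$, define states on $\cA$ at distance at
most $2-1/16$ (Lemma \ref{lem.pingpong}).

If $B\not\prec_M A\rtimes\Sigma$, then $B$ contains such a sequence, and this sequence
commutes with all its conjugates under the normalizer. The square roots of the
corresponding states then form an orbit in a Hilbert $M$-bimodule, whose closed convex
hull does not contain $0$. The vector of minimal norm commutes with the normalizer,
hence with $M$, hence with $\Gamma$. This contradicts the usual paradoxical
decomposition of $\Gamma$.

Several ingredients are borrowed. The identity for $Q$ itself is a form of the free
Cotlar identity of Mei and Ricard \cite[Section 3.1]{MR}, who used it to bound free
Hilbert transforms on $\rL^p$; for its formulation as a vanishing product on the
group, see \cite{GPX}. The asymptotic commutation in Lemma \ref{lem.algebra} goes back
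to Akemann and Ostrand \cite{AO} and Ozawa \cite{Oz}. Boutonnet, Ioana and Peterson
\cite{BIP} used limit states on boundary algebras to locate Cartan subalgebras that
are weakly compact in the sense of \cite{OP}. In our argument, Lemma
\ref{lem.pingpong} takes the place of weak compactness. Finally, the passage from
Theorem \ref{thm.embedding} to Theorem \ref{thm.main} is due to Houdayer, Popa and
Vaes \cite{HPV}. We include a proof of it, so that beyond textbook material we only
use the two criteria of Popa stated in paragraph \ref{subsec.intertwining}.

\section{Preliminaries}

Groups are countable, probability spaces are standard and tracial von Neumann algebras
have separable predual. For $B\subset M$, we write
$\cN_M(B)=\{u\in\cU(M)\mid uBu^*=B\}$.

A tracial von Neumann algebra $(M,\tau)$ acts on $\rL^2(M)$ by left multiplication,
and we also view $M$ as a subspace of $\rL^2(M)$. Put $J\xi=\xi^*$ and
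$$T^\circ=JT^*J\quad\text{for}\;\;T\in\B(\rL^2(M))\;.$$
The map $T\mapsto T^\circ$ is linear, isometric and reverses products. We have
$a^\circ(\xi)=\xi a$ when $a\in M$, and $T^\circ(\xi)=T(\xi^*)^*$ when $T$ is
self-adjoint.

If $M=A\rtimes\Gamma$, with canonical unitaries $(u_g)_{g\in\Gamma}$, and if
$F\subset\Gamma$, then $\cP_F$ is the orthogonal projection of $\rL^2(M)$ onto
$\bigoplus_{g\in F}\rL^2(A)u_g$. It commutes with left and right multiplication by
$A$, and satisfies $u_g\cP_Fu_g^*=\cP_{gF}$ and $\cP_F^\circ=\cP_{F^{-1}}$.

\subsection{Intertwining by bimodules}\label{subsec.intertwining}

Let $B,P\subset(M,\tau)$ be von Neumann subalgebras. By
\cite[Theorem 2.1 and Corollary 2.3]{P1}, the following conditions are equivalent. We
write $B\prec_M P$ when they hold.
\begin{itemize}
\item There are a non-zero $v\in\M_{1,m}(\C)\otimes M$ and a possibly non-unital
normal $*$-homomorphism $\theta:B\to\M_m(\C)\otimes P$ with $bv=v\theta(b)$ for all
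$b\in B$.
\item No sequence $w_k\in\cU(B)$ satisfies $\|E_P(aw_kb)\|_2\to0$ for all $a,b\in M$.
\end{itemize}
By \cite[Theorem A.1]{PBetti}, two Cartan subalgebras $B,D$ of a II$_1$ factor $M$
with $B\prec_M D$ are unitarily conjugate.

\subsection{Square roots of states}\label{subsec.roots}

Let $\cA$ be a unital C$^*$-algebra. The standard form of $\cA^{**}$ is a Hilbert
space $\cH$ with commuting left and right actions of $\cA$. Every state $\vphi$ on
$\cA$ is represented by a unique unit vector $\vphi^{1/2}$ in the positive cone of
$\cH$. For all states $\vphi,\psi$, all $T\in\cA$ and all $u\in\cU(\cA)$, we have
\begin{gather}
\langle T\vphi^{1/2},\vphi^{1/2}\rangle=\vphi(T)
=\langle\vphi^{1/2}T,\vphi^{1/2}\rangle\;,\qquad
u\,\vphi^{1/2}u^*=\vphi(u^*\,\cdot\,u)^{1/2}\;,\label{eq.roots}\\
\|\vphi^{1/2}-\psi^{1/2}\|^2\leq\|\vphi-\psi\|\;.\label{eq.PS}
\end{gather}
The last formula is the Powers-St{\o}rmer inequality. See \cite{Ha}, in particular
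Lemma 2.10.

\subsection{The Bass-Serre tree}

The group $\Gamma=\Gamma_1*_\Sigma\Gamma_2$ acts without inversions on the tree with
vertex set $\Gamma/\Gamma_1\sqcup\Gamma/\Gamma_2$ and edge set $\Gamma/\Sigma$, see
\cite{Se}. Denote by $o$ the vertex $\Gamma_1$ and by $e_0$ the edge $\Sigma$.
Removing $e_0$ leaves two half-trees. Let $H$ be the one that does not contain $o$ and
put
$$W=\{g\in\Gamma\mid go\in H\}\;.$$
Thus $W$ consists of the elements of $\Gamma-\Sigma$ whose reduced expressions begin
with a letter from $\Gamma_2-\Sigma$.

\section{A Cotlar identity on amalgamated free products}\label{sec.cotlar}

Let $\Gamma=\Gamma_1*_\Sigma\Gamma_2$ act on $(A,\tau)$, preserving the trace. Put
$M=A\rtimes\Gamma$, $P=A\rtimes\Sigma$ and $Q=\cP_W$. Let $\Mr\subset M$ be the
C$^*$-algebra generated by $A$ and the $u_g$. Let $\cA\subset\B(\rL^2(M))$ be the
C$^*$-algebra generated by $\Mr$ and $Q$.

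We call a bounded sequence $(\xi_k)$ in $\rL^2(M)$ {\it null} if
$\|\cP_{g\Sigma h}(\xi_k)\|_2\to0$ for all $g,h\in\Gamma$. Note that
$\|\cP_{g\Sigma h}(x)\|_2=\|E_P(u_g^*xu_h^*)\|_2$ for $x\in M$.

\begin{lemma}\label{lem.algebra}
1.\ The operators $aSb$, with $a,b\in\Mr$ and $S\in\{1,Q\}$, span a dense subspace of
$\cA$.

2.\ If $(\xi_k)$ is null and $S,T\in\cA$, then $(S\xi_k)$ and $(T^\circ\xi_k)$ are
null and $\|[S,T^\circ]\xi_k\|_2\to0$.
\end{lemma}

\begin{proof}
1.\ The half-trees $H$ and $gH$ are disjoint, or nested, or together contain all
vertices. So $Q\cP_{gW}$ is one of $0$, $Q$, $\cP_{gW}$ and $Q+\cP_{gW}-1$. Since
$\cP_{gW}=u_gQu_g^*$, the span contains $Qau_gQ=aQ\cP_{gW}u_g$ for all $a\in A$ and
$g\in\Gamma$. Its closure is therefore a $*$-algebra.

2.\ Null sequences are preserved by $A$, $u_g$, $Q$ and $J$, hence by $\cA$ and
$\cA^\circ$. It then suffices to check the last assertion when $S$ and $T$ belong to
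the generating set $A\cup\{u_g\mid g\in\Gamma\}\cup\{Q\}$. The commutator is zero
unless one of them is $Q$ and the other is some $u_h$. Conjugating by $J$, we may
assume that $S=Q$ and $T=u_h$. Then
$$\|[Q,u_h^\circ]\xi_k\|_2=\|\cP_{W\triangle Wh^{-1}}(\xi_k)\|_2\;.$$
We have $g\in W\triangle Wh^{-1}$ precisely when $e_0$ separates $go$ from $gho$, that
is, when $g^{-1}e_0$ lies on the geodesic from $o$ to $ho$. So $W\triangle Wh^{-1}$ is
a finite union of cosets $\Sigma r$, and the right hand side tends to $0$.
\end{proof}

For $S,T\in\cA$ and $x,y,z\in M$, define
\begin{equation}\label{eq.Omega}
\begin{split}
\Om_{S,T}(z,x,y)={}&\tau\bigl(S^\circ(z)\;x\;T(y)\bigr)
-\tau\bigl(S^\circ(z)\;T^\circ(x)\;y\bigr)\\
&-\tau\bigl(z\;S(x)\;T(y)\bigr)+\tau\bigl(z\;ST^\circ(x)\;y\bigr)\;.
\end{split}
\end{equation}
In each of the four products, all three factors belong to $\rL^2(M)$ and at least one
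of them belongs to $M$. So $\Om$ is well defined and
\begin{equation}\label{eq.bound}
|\Om_{S,T}(z,x,y)|\leq4\,\|S\|\,\|T\|\,\|z\|\,\|x\|\,\|y\|\;.
\end{equation}
It is bilinear in $(S,T)$. As a function of any one of $x,y,z$, each term is the
pairing with an element of $\rL^1(M)$, and is therefore ultraweakly continuous.

\begin{lemma}\label{lem.cotlar}
Let $(x_k)$, $(y_k)$, $(z_k)$ be sequences in $M$ that are bounded in operator norm.
If $(x_k)$ is null, then $\Om_{S,T}(z_k,x_k,y_k)\to0$ for all $S,T\in\cA$.
\end{lemma}

\begin{proof}
If $S=1$ or $T=1$, the terms of \eqref{eq.Omega} cancel in pairs. For $S=T=Q$, the
lemma follows from the identity
\begin{equation}\label{eq.cotlar}
\Om_{Q,Q}(z,x,y)=\tau\bigl(z\,E_P(x)\,Q(y)\bigr)\;.
\end{equation}
By separate ultraweak continuity, it is enough to prove \eqref{eq.cotlar} for
$x\in Au_g$, $y\in Au_h$ and $z\in Au_r$. Both sides vanish unless $r^{-1}=gh$. In
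that case, writing $f$ for the indicator function of $W$, we have
$$\Om_{Q,Q}(z,x,y)=\bigl(f(gh)-f(g)\bigr)\,\bigl(f(h)-f(g^{-1})\bigr)\;\tau(zxy)\;.$$
If $g\notin\Sigma$ and $f(h)\neq f(g^{-1})$, there is no cancellation in the product
$gh$, so that $f(gh)=f(g)$. Hence the coefficient of $\tau(zxy)$ is zero for
$g\notin\Sigma$. For $g\in\Sigma$, it equals $f(h)$. This proves \eqref{eq.cotlar}.

Now take $S,T\in\{1,Q\}$ and $a,b,c,d\in\Mr$. Omitting the index $k$, we have
\begin{align*}
\Om_{aSb,cTd}(z,x,y)={}&\tau\bigl(S^\circ(za)\;bxc\;T(dy)\bigr)
-\tau\bigl(S^\circ(za)\;[\,b\,T^\circ(xc)\,]\;dy\bigr)\\
&-\tau\bigl(za\;[\,S(bx)\,c\,]\;T(dy)\bigr)
+\tau\bigl(za\;[\,S(b\,T^\circ(xc)\,d)\,]\;y\bigr)\;.
\end{align*}
By Lemma \ref{lem.algebra}.2, the three vectors in square brackets differ from
$$T^\circ(bxc)\;,\qquad S(bxc)\qquad\text{and}\qquad ST^\circ(bxc)\,d$$
by vectors that tend to $0$ in $\rL^2(M)$. Each time, one of the two remaining factors
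is bounded in $M$ and the other is bounded in $\rL^2(M)$. It follows that
$$\Om_{aSb,cTd}(z_k,x_k,y_k)-\Om_{S,T}(z_ka,\,bx_kc,\,dy_k)\to0\;.$$
Since $(bx_kc)$ is null, the second term tends to $0$ by the first paragraph. So the
lemma holds for the pair $(aSb,cTd)$. The general case follows from bilinearity,
\eqref{eq.bound} and Lemma \ref{lem.algebra}.1.
\end{proof}

\section{A ping-pong lemma}

We keep the notation of Section \ref{sec.cotlar} and fix a free ultrafilter $\omega$
on $\N$. To a sequence $x=(x_k)$ of unitaries in $M$, we associate the state
$$\vphi_x(T)=\frac12\lim_{k\to\omega}
\bigl(\langle T(x_k),x_k\rangle+\langle T(x_k^*),x_k^*\rangle\bigr)$$
on $\cA$. Its restriction to $\Mr$ is $\tau$.

\begin{lemma}\label{lem.pingpong}
If $x=(x_k)$ and $y=(y_k)$ are null sequences of unitaries in $M$ and $x_ky_k=y_kx_k$
for all $k$, then $\|\vphi_x-\vphi_y\|\leq2-\frac1{16}$.
\end{lemma}

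\begin{proof}
Put $v_k=x_ky_k=y_kx_k$. Take $T\in\cA$ with $0\leq T\leq1$ and put $T'=1-T$. The
first term of $\Om_{T,T}(v_k^*,x_k,y_k)$ is $\langle x_kT(y_k),T(v_k)\rangle$, which
differs from $\langle v_k,T(v_k)\rangle$ by at most $\|T'(y_k)\|_2$. The other three
terms are bounded by $\|T(x_k^*)\|_2$, $\|T(x_k)\|_2$ and $\|T(x_k^*)\|_2$. So Lemma
\ref{lem.cotlar} gives
$$\langle v_k,T(v_k)\rangle\leq
\|T(x_k)\|_2+2\|T(x_k^*)\|_2+\|T'(y_k)\|_2+o(1)\;.$$
Since also $v_k=y_kx_k$, we can exchange $(x,T)$ and $(y,T')$ and get
$$\langle v_k,T'(v_k)\rangle\leq
\|T'(y_k)\|_2+2\|T'(y_k^*)\|_2+\|T(x_k)\|_2+o(1)\;.$$
The left hand sides add up to $1$. Using the Cauchy-Schwarz inequality, $T^2\leq T$
and $T'^2\leq T'$, we find that
\begin{align*}
\frac14&\leq\lim_{k\to\omega}
\bigl(\|T(x_k)\|_2+\|T(x_k^*)\|_2+\|T'(y_k)\|_2+\|T'(y_k^*)\|_2\bigr)^2\\
&\leq8\bigl(\vphi_x(T)+\vphi_y(1-T)\bigr)\;.
\end{align*}
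This means that $(\vphi_y-\vphi_x)(2T-1)\leq2-\frac1{16}$. Every self-adjoint
contraction in $\cA$ is of the form $2T-1$, so the lemma follows.
\end{proof}

\section{Factors with unique Cartan subalgebra}

\subsection{Intertwining into $A\rtimes\Sigma$}

\begin{proof}[Proof of Theorem \ref{thm.embedding}]
Assume that $B\not\prec_M P$. Take $w_k\in\cU(B)$ with $\|E_P(aw_kb)\|_2\to0$ for all
$a,b\in M$. For every $u\in\cU(M)$, the sequence $(uw_ku^*)$ is null. Let $\psi_u$ be
the associated state on $\cA$. From the definition,
\begin{equation}\label{eq.lipschitz}
\|\psi_u-\psi_v\|\leq4\|u-v\|_2\quad\text{for all}\;\;u,v\in\cU(M)\;.
\end{equation}
If $u\in\cU(\Mr)$, Lemma \ref{lem.algebra}.2 says that right multiplication by $u^*$
asymptotically commutes with $\cA$ on the null sequences $(uw_k)$ and $(uw_k^*)$.
Therefore,
\begin{equation}\label{eq.covariance}
\psi_u=\psi_1(u^*\,\cdot\,u)\quad\text{for all}\;\;u\in\cU(\Mr)\;.
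\end{equation}

Take $\cH$ as in paragraph \ref{subsec.roots} and put $\xi=\psi_1^{1/2}$. Let
$\cK\subset\cH$ be the closed linear span of $\Mr\,\xi\,\Mr$. Since $\psi_1$ restricts
to $\tau$ on $\Mr$, formula \eqref{eq.roots} shows that for all $a,b,c\in\Mr$, the
vectors $a(b\xi c)$ and $(b\xi c)a$ have norm at most $\|a\|_2\,\|b\|\,\|c\|$. So the
left and right actions of $\Mr$ on $\cK$ extend to commuting normal actions of $M$.
We claim that
$$u\xi u^*=\psi_u^{1/2}\quad\text{for all}\;\;u\in\cU(M)\;.$$
For $u\in\cU(\Mr)$, this follows from \eqref{eq.roots} and \eqref{eq.covariance}. By
the Kaplansky density theorem, $\cU(\Mr)$ is $\|\cdot\|_2$-dense in $\cU(M)$. The left
hand side is $\|\cdot\|_2$-continuous in $u$ by normality, and the right hand side by
\eqref{eq.PS} and \eqref{eq.lipschitz}. This proves the claim.

If $u\in\cN_M(B)$, then $w_k$ and $uw_ku^*$ commute, because $B$ is abelian. Lemma
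\ref{lem.pingpong} and \eqref{eq.PS} give $\|u\xi u^*-\xi\|^2\leq2-\frac1{16}$, so
that
$$\operatorname{Re}\,\langle u\xi u^*,\xi\rangle\geq\frac1{32}
\quad\text{for all}\;\;u\in\cN_M(B)\;.$$
Hence the unique vector $\eta$ of minimal norm in the closed convex hull of
$\{u\xi u^*\mid u\in\cN_M(B)\}$ is non-zero. By uniqueness, $u\eta=\eta u$ for all
$u\in\cN_M(B)$. Since $\eta\in\cK$ and since the linear span of $\cN_M(B)$ is
ultraweakly dense in $M$, we get $u_g\eta=\eta u_g$ for all $g\in\Gamma$. So the state
$\rho(T)=\|\eta\|^{-2}\langle T\eta,\eta\rangle$ on $\cA$ is invariant under
conjugation by the $u_g$.

Take $g_1,g_2,g_3\in\Gamma_1$ in distinct left cosets of $\Sigma$. The sets $g_iW$ are
disjoint, so that $3\rho(Q)\leq1$. Take $h\in\Gamma_2-\Sigma$. Then
$h(\Gamma-W)\subset W$, so that $1-\rho(Q)\leq\rho(Q)$. These two inequalities are
contradictory.
\end{proof}

\subsection{Intertwining into the given Cartan subalgebra}

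We now work in the setting of Theorem \ref{thm.main}. Write $M=A\rtimes\Gamma$, where
$A=\M_n(\C)\otimes\rL^\infty(X)$ and $\Gamma$ acts trivially on $\M_n(\C)$. Since the
action on $X$ is free, $A'\cap M=\rL^\infty(X)$. The next lemma is a special case of
\cite[Proposition 8]{HPV}, and the proof is adapted from there.

\begin{lemma}\label{lem.malnormal}
If $B\subset M$ is a Cartan subalgebra and $B\prec_M A\rtimes\Sigma$, then
$B\prec_M D$.
\end{lemma}

\begin{proof}
For a subgroup $G<\Gamma$, let $\cL_G$ be the closed subspace of all
$\xi\in\rL^2(M)$ such that
$$\inf_{F\subset\Gamma\ \text{finite}}\;\;\sup_{w\in\cU(B)}
\|(1-\cP_{FG})(w\xi)\|_2=0\;.$$
It is invariant under right multiplication by $A$. It is also invariant under left
multiplication by $u\in\cN_M(B)$. Indeed, $\cU(B)u\xi=u\,\cU(B)\xi$. If $u_0$ is a
contraction in $M$ with finite Fourier support $F_0$, then $u_0$ maps the range of
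$\cP_{FG}$ into that of $\cP_{F_0FG}$. Moreover,
$$\|(u-u_0)w\xi\|_2\leq2\|\xi-x\|_2+\|u-u_0\|_2\,\|x\|
\quad\text{for all}\;\;x\in M,\;w\in\cU(B)\;,$$
and we make this small by choosing first $x$ and then $u_0$. Since $\cN_M(B)$
generates $M$, we conclude that $\cL_G=\rL^2(M)z_G$ for a projection
$z_G\in A'\cap M=\rL^\infty(X)$. These projections increase with $G$ and satisfy
\begin{equation}\label{eq.z}
z_{gGg^{-1}}=u_gz_Gu_g^*\qquad\text{and}\qquad z_{G\cap G'}=z_G\,z_{G'}\;.
\end{equation}
The first formula holds because $\cL_{gGg^{-1}}=\cL_Gu_g^*$, and the second because
$FG\cap F'G'$ is a finite union of left cosets of $G\cap G'$ whenever $F,F'$ are
finite.

Take $v=(v_1,\ldots,v_m)$ and $\theta$ witnessing $B\prec_M A\rtimes\Sigma$. Since
$wv_j=\sum_iv_i\theta(w)_{ij}$ and since $\cP_{F\Sigma}$ commutes with right
multiplication by $A\rtimes\Sigma$, we have
$$\|(1-\cP_{F\Sigma})(wv_j)\|_2\leq\sum_i\|(1-\cP_{F\Sigma})(v_i)\|_2
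\quad\text{for all}\;\;w\in\cU(B)\;.$$
So all $v_j$ belong to $\cL_\Sigma$, and $z_\Sigma\neq0$.

We show that $z_\Sigma=1$. For a set $E$ of edges of the Bass-Serre tree, put
$z(E)=\bigvee_{e\in E}z_{\operatorname{Stab}e}$. Let $\eps>0$. By \eqref{eq.z} and
ergodicity, $\tau(z(E))>1-\eps$ for some finite set $E$. Take $t=t_1t_2$ with
$t_i\in\Gamma_i-\Sigma$. Then $t$ translates along an axis through $e_0$. So, for
large $k$, the sets $t^kE$ and $t^{-k}E$ lie on opposite sides of $e_0$. An element of
$\Gamma$ that fixes an edge on each side of $e_0$ also fixes $e_0$. Hence \eqref{eq.z}
gives $z_\Sigma\geq z(t^kE)\,z(t^{-k}E)$ and $\tau(z_\Sigma)>1-2\eps$. So,
$z_\Sigma=1$.

By \eqref{eq.z} and weak malnormality, $z_G=1$ for some finite subgroup $G$. Then
$1\in\cL_G$, so that there is a finite set $F\subset\Gamma$ with
$$\frac12\leq\|\cP_F(w)\|_2^2=\sum_{g\in F}\sum_{i,j=1}^n\|E_D(wu_g^*e_{ij})\|_2^2
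\quad\text{for all}\;\;w\in\cU(B)\;.$$
Here the $e_{ij}$ are the matrix units of $\M_n(\C)$. Thus $B\prec_M D$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main}}

\begin{proof}[Proof of Theorem \ref{thm.main}]
We first extend $B_0$ to a Cartan subalgebra of $M$. Since $M$ is a II$_1$ factor and
$B_0$ is diffuse, there are partial isometries $v_0=p,v_1,\ldots,v_m\in M$ with
$v_i^*v_i\in B_0$ and $\sum_iv_iv_i^*=1$. The algebra $B=\bigoplus_iv_iB_0v_i^*$ is
maximal abelian in $M$ and $Bp=B_0$. It is normalized by the unitaries
$$w+1-p\quad(w\in\cN_{pMp}(B_0))\qquad\text{and}\qquad
v_i+v_i^*+1-v_i^*v_i-v_iv_i^*\quad(i\geq1)\;.$$
Together with $B$, these generate $M$. So $B$ is a Cartan subalgebra of $M$.

By Theorem \ref{thm.embedding}, $B\prec_M A\rtimes\Sigma$. By Lemma
\ref{lem.malnormal}, $B\prec_M D$. Popa's conjugacy criterion provides $U\in\cU(M)$
with $UBU^*=D$. Then $u=Up$ satisfies $u^*u=p$, $uu^*=UpU^*\in D$ and
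$u^*Du=Bp=B_0$.
\end{proof}

\end{document}
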